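\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[top=3cm, bottom=3.5cm, right=2.5cm, left=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\rdV}{\mathrm{dV}}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\w}{\wedge}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\Conf}{Conf}
\def\<{\langle}
\def\>{\rangle}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the sharp Chern--Simons--Sobolev inequality}
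\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of M.~Zhang's sharp Chern--Simons--Sobolev inequality for maps $\mathbb{S}^{2n+1}\to\mathbb{CP}^n$, including the classification of optimizers. The sharp curl--Sobolev inequality, on which the original proof rests, is not assumed. We obtain it from one application of the Bochner formula and a classical Gagliardo--Nirenberg inequality for scalar functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\omega$ be the Fubini--Study form of $\CP^n$, scaled so that the Hopf map $\pi:\Sph^{2n+1}\to\CP^n$ from the unit sphere is a Riemannian submersion. To a smooth map $u:\Sph^{2n+1}\to\CP^n$ one attaches the K\"ahler $p$-energies and the Chern--Simons invariant
\[
    \mathcal{E}_p(u)\coloneqq\int_{\Sph^{2n+1}}\abs{u^*(\omega^p)}^{\frac{2n+1}{2p}}\,\rdV,
    \qquad
    \CS(u)\coloneqq\int_{\Sph^{2n+1}}\alpha\w(\rd\alpha)^n,
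\]
where $p\in\{1,\dots,n\}$ and $\alpha$ is any $1$-form with $\rd\alpha=u^*\omega$. We write $\Conf^+(\Sph^{2n+1})$ for the group of orientation-preserving conformal transformations. Our purpose is to give a simple proof of the main theorem of Zhang \cite{Zha26}.

\begin{theorem}[{\cite[Theorem~1.1]{Zha26}}]\label{thm:main}
Let $n\geq1$ be odd and $1\leq p\leq\frac{n+1}{2}$. Every smooth map $u:\Sph^{2n+1}\to\CP^n$ with $\CS(u)>0$ satisfies
\begin{equation}\label{eq:main}
    \mathcal{E}_p(u)\geq\frac{2\sqrt{\pi}}{n!}\left(p!\sqrt{\binom np}\right)^{\frac{2n+1}{2p}}\CS(u)^{\frac{2n+1}{2n+2}}.
\end{equation}
Equality holds if and only if $u=h\circ\pi\circ\Phi$, where $\Phi\in\Conf^+(\Sph^{2n+1})$ and $h$ is a diffeomorphism of $\CP^n$ with $h^*\omega=\omega$. These maps are exactly the minimizers of $\mathcal{E}_p$ in the homotopy class of $\pi$.
\end{theorem}

Zhang derives \eqref{eq:main} in a few lines from the sharp curl--Sobolev inequality of Wang--Zhang \cite{WZ26b}, which carries the analytic difficulty. Our main task is therefore to prove that inequality. Let $\mu$ be the volume measure of the sphere normalized to total mass one, and let $\curl\coloneqq *\rd$ on $n$-forms.

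\begin{theorem}[{\cite[Theorem~1.1]{WZ26b}}]\label{thm:curl}
Let $n\geq1$ be odd. Every smooth $n$-form $\psi$ on $\Sph^{2n+1}$ satisfies
\begin{equation}\label{eq:curl}
    (n+1)\int\<\psi,\curl\psi\>\dmu\leq\Big(\int\abs{\curl\psi}^{\frac{2n+1}{n+1}}\dmu\Big)^{\frac{2n+2}{2n+1}}.
\end{equation}
If equality holds, then $\psi=\Phi^*\psi_0$ with $\Phi\in\Conf^+(\Sph^{2n+1})$, where $\beta_0\coloneqq\curl\psi_0$ has constant length and satisfies $\nabla_X\beta_0=X\ip{*\beta_0}$ for all $X$.
\end{theorem}

The idea is as follows. The Euler--Lagrange equation of \eqref{eq:curl} can be written as $\curl\beta=\kappa\abs{\beta}^{1/n}\beta$ with $\int\abs{\beta}^{2+1/n}\dmu=1$, and one has to show that $\kappa\geq n+1$. We prove that $v\coloneqq\abs{\beta}$ satisfies
\begin{equation}\label{eq:idea}
    \frac{\kappa^2}{(n+1)^2}\int v^{2+\frac2n}\dmu
    \;\geq\;\int\Big(v^2+\frac{1}{n^2}\abs{\rd v}^2\Big)\dmu
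    \;\geq\;\int v^{2+\frac2n}\dmu.
\end{equation}
The first inequality comes from the Bochner formula, because the equation prescribes both $\rd\beta$ and $\rd^*\beta$. The second holds for every function with the above normalization: the exponents $2+\frac2n$ and $2+\frac1n$ belong to the family for which Del Pino--Dolbeault \cite{DD02} found the sharp Gagliardo--Nirenberg inequality. We run the argument slightly below the critical exponent, where Rellich's theorem provides a solution. Thus we need no concentration--compactness, no second variation, and no regularity theory for the nonlinear equation beyond one difference quotient.

The minimality of the Hopf map has a longer history. Rivi\`ere \cite{Riv98} proved it for the $q$-energy on $\Sph^3$ with $q\geq4$, by passing to a variational problem for differential forms. For $n=1$, the energy $\mathcal{E}_1$ is the one studied by Aratyn--Ferreira--Zimerman \cite{AFZ99}. Wang--Zhang investigated the conformally invariant problem for forms in \cite{WZ26a} and solved it in \cite{WZ26b}. The proof of Theorem~\ref{thm:main} in \cite{Zha26} takes from \cite{WZ26b} Theorem~\ref{thm:curl}, the case $n=1$, and the end of the rigidity argument. All three are proved here. We know \cite{WZ26b} through its stated results and its use in \cite{Zha26}. Its full text was not available to us, so we cannot compare Section~\ref{sec3} step by step with the proof given there.

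Several of our devices are borrowed. Combining a refined Kato inequality with a sharp scalar inequality is a familiar strategy for the Dirac operator, see Hijazi \cite{Hij86} and Frank--Loss \cite{FL22}. For the algebra behind such Kato inequalities, see \cite{Bra00,CGH00}. The subcritical approximation goes back to Yamabe \cite{Yam60}, and the $H^1$ estimate in Lemma~\ref{lem:exist} is of a type that is standard for $p$-harmonic systems, cf.\ \cite{Uhl77}. In Section~\ref{sec4}, the reduction by Maclaurin's inequality, the relation \eqref{eq:coeff} and the descent to $\CP^n$ follow \cite{Zha26}. We shorten the rigidity argument by reading \eqref{eq:coeff} off directly, and then adapting an eigenvalue argument that \cite[Section~4]{Zha26} uses for a different functional. This removes the hard Lefschetz theorem and the computation of the full covariant derivative of $u^*\omega$.

\medskip

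\noindent\textit{Organization of the paper.}
Section~\ref{sec2} collects the classical facts we need and transfers the Gagliardo--Nirenberg inequality to the sphere. Theorem~\ref{thm:curl} is proved in Section~\ref{sec3}, and Theorem~\ref{thm:main} in Section~\ref{sec4}.

\section{Preliminaries}\label{sec2}

Throughout, $n$ is odd, $g$ is the round metric, and
\[
    m\coloneqq 2n+1,\qquad k\coloneqq\frac{n+1}{2},\qquad \sigma\coloneqq\frac1n.
\]
The norms $\norm{\cdot}_q$ are taken with respect to $\mu$. We identify vectors with $1$-forms.

\subsection{Exterior calculus}

Since $m$ is odd, $*^2=\mathrm{id}$. For a vector $X$ and a form $\phi$ we have
\[
    \abs{X\w\phi}^2+\abs{X\ip\phi}^2=\abs{X}^2\abs{\phi}^2,\qquad X\ip{*\phi}=*(\phi\w X).
\]
For $j$-forms of class $H^1$ on $\Sph^m$, the Bochner formula reads
\begin{equation}\label{eq:bochner}
    \norm{\rd\phi}_2^2+\norm{\rd^*\phi}_2^2=\norm{\nabla\phi}_2^2+j(m-j)\norm{\phi}_2^2.
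\end{equation}

Let $\{e_i\}$ be an orthonormal basis at a point, and let $T=\sum_i e^i\otimes T_i$ with $j$-forms $T_i$. Put $T^\w\coloneqq\sum_i e^i\w T_i$ and $T^\lrcorner\coloneqq-\sum_i e_i\ip T_i$, so that $(\nabla\phi)^\w=\rd\phi$ and $(\nabla\phi)^\lrcorner=\rd^*\phi$. Expanding the square gives the inequality of Gallot--Meyer \cite{GM75}:
\begin{equation}\label{eq:GM}
    \abs{T}^2-\frac{\abs{T^\w}^2}{j+1}-\frac{\abs{T^\lrcorner}^2}{m-j+1}
    =\sum_i\Big|T_i-\frac{e_i\ip T^\w}{j+1}+\frac{e^i\w T^\lrcorner}{m-j+1}\Big|^2\geq0.
\end{equation}
By \eqref{eq:bochner} and \eqref{eq:GM}, a smooth co-closed $j$-form with $j\geq1$ satisfies
\begin{equation}\label{eq:gap}
    \norm{\rd\phi}_2^2\geq(j+1)(m-j)\norm{\phi}_2^2.
\end{equation}
Equality holds if and only if $\phi$ is a \emph{Killing form}, that is, $\nabla_X\phi=\frac{1}{j+1}X\ip\rd\phi$ for all $X$.

\subsection{The curl operator}

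For an $n$-form $\psi$ set
\[
    \mathcal{H}(\psi)\coloneqq\int\<\psi,\curl\psi\>\dmu=\frac{1}{\abs{\Sph^m}}\int\psi\w\rd\psi.
\]
As $n$ is odd, Stokes' theorem shows that $\curl$ is symmetric. Hence adding a closed form to $\psi$ does not change $\mathcal{H}(\psi)$.

We use the $L^q$ Hodge theory in the following form, see \cite{Sco95}. For $1<q<\infty$, every $n$-form in $W^{1,q}$ is the sum of a closed and a co-closed form in $W^{1,q}$. Since $\Sph^m$ has no nonzero harmonic $n$-form,
\begin{equation}\label{eq:gaffney}
    \norm{\psi}_{W^{1,q}}\leq C\norm{\curl\psi}_q\qquad\text{if }\rd^*\psi=0.
\end{equation}

\subsection{The Hopf map and the Chern--Simons invariant}\label{sec:hopf}

On $\Sph^m\subset\mathbb{C}^{n+1}$ let $\eta_x\coloneqq\frac12\<ix,\cdot\>$. Then $\rd\eta=\pi^*\omega$ and $\eta\w(\rd\eta)^n=\frac{n!}{2}\rdV$, and therefore
\[
    \CS(\pi)=\frac{n!}{2}\abs{\Sph^m}=\pi^{n+1},\qquad
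    \abs{\pi^*(\omega^p)}=N_p\coloneqq p!\sqrt{\binom np}.
\]
Put $Q(u)\coloneqq\CS(u)/\CS(\pi)$. Circle bundles over $\Sph^m$ are trivial, so every $u$ can be written as $\pi\circ\tilde u$ with $\tilde u:\Sph^m\to\Sph^m$. Taking $\alpha=\tilde u^*\eta$ gives $Q(u)=\deg\tilde u$. By homotopy lifting and Hopf's degree theorem,
\begin{equation}\label{eq:homotopy}
    u\text{ is homotopic to }\pi\iff Q(u)=1.
\end{equation}

\subsection{A scalar inequality}

We quote \cite[Theorem~1]{DD02}, in dimension $m$ and with exponent $1+\sigma\in(1,\frac{m}{m-2})$. There is a constant $A$ such that
\begin{equation}\label{eq:DD}
    \int_{\R^m}\abs{f}^{2+2\sigma}\,\rd y\leq A\int_{\R^m}\abs{\nabla f}^2\,\rd y\,\Big(\int_{\R^m}\abs{f}^{2+\sigma}\,\rd y\Big)^{\frac2m}
\end{equation}
for all $f\in L^{2+\sigma}\cap L^{2+2\sigma}$ with $\nabla f\in L^2$, and equality holds exactly for the multiples of $(b^2+\abs{y-y_0}^2)^{-n}$ with $b>0$ and $y_0\in\R^m$.

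\begin{remark}
Up to scaling, \eqref{eq:DD} is the classical sharp Sobolev inequality on $\R^{m}\times\R^2$ applied to the function $(\abs{f(y)}^{-\sigma}+\abs{y'}^2)^{-m/2}$. This observation is due to Bakry, see \cite[Section~6.10]{BGL14}.
\end{remark}

\begin{lemma}\label{lem:scalar}
Let $0<s\leq\sigma$, and let $0\leq v\in H^1(\Sph^m)$ with $\norm{v}_{2+s}=1$. Then
\[
    \int v^{2+2s}\dmu\leq E(v)\coloneqq\int\big(v^2+\sigma^2\abs{\rd v}^2\big)\dmu.
\]
If $s=\sigma$ and equality holds, then $v^{2\sigma}g=\Phi^*g$ for some $\Phi\in\Conf^+(\Sph^m)$.
\end{lemma}

\begin{proof}
Let $t$ be the height function on $\Sph^m$, and let $y$ be the stereographic coordinate from the pole $t=1$. Then $g=(1-t)^2\abs{\rd y}^2$ and $1-t=2/(1+\abs{y}^2)$. Put $f\coloneqq(1-t)^nv$. Using $\abs{\rd t}^2=1-t^2$ and $\rd^*\rd t=mt$, we find
\begin{gather*}
    \int_{\R^m}f^{2+\sigma}\,\rd y=\int v^{2+\sigma}\,\rdV,\qquad
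    \int_{\R^m}f^{2+2\sigma}\,\rd y=\int(1-t)v^{2+2\sigma}\,\rdV,\\
    \begin{aligned}
    \int_{\R^m}\abs{\nabla f}^2\,\rd y
    &=\int\Big((1-t)\abs{\rd v}^2-n\<\rd(v^2),\rd t\>+n^2(1+t)v^2\Big)\rdV\\
    &=\int\Big((1-t)\abs{\rd v}^2+\big(n^2-n(n+1)t\big)v^2\Big)\rdV.
    \end{aligned}
\end{gather*}
Projecting from the opposite pole replaces $t$ by $-t$. When we add the two instances of \eqref{eq:DD}, the terms containing $t$ cancel, and we get
\begin{equation}\label{eq:GN}
    \int v^{2+2\sigma}\dmu\leq E(v)\Big(\int v^{2+\sigma}\dmu\Big)^{\frac2m}.
\end{equation}
The constant is $1$ because both instances are equalities for $v\equiv1$. This settles the inequality for $s=\sigma$. In the case of equality, $f$ is a multiple of $(b^2+\abs{y-y_0}^2)^{-n}$. Then $v^{2\sigma}g=f^{2\sigma}\abs{\rd y}^2$ is a constant multiple of $\Phi^*g$ for $\Phi(y)\coloneqq(y-y_0)/b$. The two metrics have the same volume, so they agree.

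For $s<\sigma$, define $M$ by $M^{2\sigma-s}=\int v^{2+2\sigma}\dmu$. We have $M\geq1$, since $\norm{v}_{2+2\sigma}\geq\norm{v}_{2+s}=1$. Jensen's inequality for the probability measure $v^{2+s}\dmu$ gives $\int v^{2+\sigma}\dmu\leq M^{\sigma-s}$ and $\int v^{2+2s}\dmu\leq M^s$. Hence \eqref{eq:GN} yields
\[
    E(v)\geq M^{2\sigma-s-\frac2m(\sigma-s)}\geq M^s\geq\int v^{2+2s}\dmu.\qedhere
\]
\end{proof}

\section{The Bochner formula yields the sharp curl--Sobolev inequality}\label{sec3}

For $0<s\leq\sigma$ we use the conjugate exponents $r,q$ and the constant $\theta_s$ given by
\[
    r\coloneqq2+s,\qquad q\coloneqq\frac{2+s}{1+s},\qquad\theta_s\coloneqq1-(\sigma-s)^2\in(0,1].
\]
The value $s=\sigma$ corresponds to the critical exponent $q=\frac{2n+1}{n+1}$. We study distributional solutions of
\begin{equation}\label{eq:EL}
    \curl\beta=\kappa\abs{\beta}^s\beta,\qquad\norm{\beta}_{2+s}=1,\qquad\kappa>0.
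\end{equation}

\subsection{The main estimate}

The following proposition is the first inequality in \eqref{eq:idea}. The cutoff $\chi$ in its proof only serves to handle the zeros of $\beta$. For a smooth solution without zeros one may take $\chi=1$ and $z=0$.

\begin{proposition}\label{prop:key}
Let $0<s\leq\sigma$ and let the $n$-form $\beta$ solve \eqref{eq:EL}. Put $v\coloneqq\abs{\beta}$, and assume that $V\coloneqq v^a\beta\in H^1$ for some $a\geq0$. Then $v\in H^1$ and
\begin{equation}\label{eq:key}
    \kappa^2\int v^{2+2s}\dmu\geq(n+1)^2\,\theta_s\,E(v).
\end{equation}
\end{proposition}

\begin{proof}
We have $v\leq1+\abs{V}\in L^{2m/(m-2)}$ and $2+2s<\frac{2m}{m-2}$. So $\beta$ and $v^s\beta$ lie in $L^2$, and by \eqref{eq:EL}
\[
    \rd\beta=\kappa v^s{*\beta}\in L^2,\qquad\rd^*(v^s\beta)=0.
\]
Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,\epsilon]$ and $\chi=1$ on $[2\epsilon,\infty)$, and let $G(\tau)\coloneqq\int_0^\tau\chi$. The quantities $\chi(v)$, $\chi(v)v^{-s}$, $G(v)$ and
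\[
    \gamma\coloneqq\chi(v)\beta
\]
are smooth functions of $V$ with bounded derivatives. Hence they belong to $H^1$, and their derivatives vanish a.e.\ on $\{v=0\}$. On $\{v>0\}$ we compute $\rd v$ from $V$ by the chain rule, and set
\[
    \xi\coloneqq\beta/v,\qquad w\coloneqq\chi(v)\,\rd v,\qquad z\coloneqq v\chi'(v)\,\rd v.
\]
We extend $w$ by zero, so that $w=\rd(G(v))$.

We now work a.e.\ on $\{v>0\}$. The product rule, applied to $\gamma=\chi(v)\cdot\beta$ and to $\gamma=\chi(v)v^{-s}\cdot v^s\beta$, gives
\begin{equation}\label{eq:dgamma}
    \rd\gamma=\chi\,\rd\beta+z\w\xi,\qquad\rd^*\gamma=(sw-z)\ip\xi.
\end{equation}
It is justified by approximating the scalar factors in $H^1$ by smooth functions. Since $n$ is odd, $\xi\w\xi=0$. Thus $\rd\beta$, being a multiple of $*\xi$, is orthogonal to $X\w\xi$ for every $X$. Moreover, $w$ and $z$ are nonnegative multiples of the same covector. It follows that
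\begin{equation}\label{eq:upper}
    \abs{\rd\gamma}^2+\abs{\rd^*\gamma}^2\leq\chi^2\abs{\rd\beta}^2+\abs{z}^2+s^2\abs{w\ip\xi}^2.
\end{equation}

To bound $\abs{\nabla\gamma}$ from below, consider
\[
    T\coloneqq\nabla\gamma-\big(z+(1+\sigma)w\big)\otimes\xi.
\]
By \eqref{eq:dgamma},
\[
    T^\w=\chi\,\rd\beta-(1+\sigma)\,w\w\xi,\qquad T^\lrcorner=(1+\sigma+s)\,w\ip\xi.
\]
The $\xi$-component of $\nabla\gamma$ is $\rd(\chi(v)v)=w+z$, and that of $T$ is $-\sigma w$. Therefore
\[
    \abs{\nabla\gamma}^2=\abs{T}^2+\abs{w+z}^2-\sigma^2\abs{w}^2\geq\abs{T}^2+\abs{z}^2+(1-\sigma^2)\abs{w}^2.
\]
We estimate $\abs{T}^2$ by \eqref{eq:GM} with $j=n$ and subtract \eqref{eq:upper}. The terms in $z$ cancel, leaving
\begin{align*}
    \abs{\nabla\gamma}^2-\abs{\rd\gamma}^2-\abs{\rd^*\gamma}^2
    \geq{}&-\frac{n}{n+1}\chi^2\abs{\rd\beta}^2+(1-\sigma^2)\abs{w}^2\\
    &+\frac{(1+\sigma)^2}{n+1}\abs{w\w\xi}^2+\Big(\frac{(1+\sigma+s)^2}{n+2}-s^2\Big)\abs{w\ip\xi}^2.
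\end{align*}
Because $\sigma=1/n$, the last two coefficients equal
\[
    \sigma+\sigma^2\qquad\text{and}\qquad\sigma+\sigma^2-\frac{n+1}{n+2}(\sigma-s)^2.
\]
Together with $\abs{w\w\xi}^2+\abs{w\ip\xi}^2=\abs{w}^2$, this gives
\[
    \abs{\nabla\gamma}^2-\abs{\rd\gamma}^2-\abs{\rd^*\gamma}^2\geq-\frac{n}{n+1}\abs{\rd\beta}^2+\frac{n+1}{n}\,\theta_s\abs{w}^2.
\]

The last inequality also holds a.e.\ on $\{v=0\}$. By \eqref{eq:bochner}, its left side has integral $-n(n+1)\norm{\gamma}_2^2$. Hence
\[
    \kappa^2\int v^{2+2s}\dmu=\norm{\rd\beta}_2^2\geq(n+1)^2\Big(\norm{\chi(v)v}_2^2+\theta_s\sigma^2\norm{\rd(G(v))}_2^2\Big).
\]
As $\epsilon\to0$, both $\chi(v)v$ and $G(v)$ converge uniformly to $v$, and $G(v)$ stays bounded in $H^1$. So $v\in H^1$, and \eqref{eq:key} follows by weak lower semicontinuity.
\end{proof}

\subsection{Subcritical optimizers}

\begin{lemma}\label{lem:exist}
Let $0<s<\sigma$. There is a solution $(\kappa,\beta)$ of \eqref{eq:EL} with $\abs{\beta}^{s/2}\beta\in H^1$ such that
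\begin{equation}\label{eq:sub}
    \kappa\,\mathcal{H}(\phi)\leq\norm{\curl\phi}_q^2\qquad\text{for all $n$-forms }\phi\in W^{1,q}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\frac1q-\frac1r=\frac{s}{2+s}<\frac1m$, the embedding $W^{1,q}\subset L^r$ is compact. Thus $\mathcal{H}$ is weakly sequentially continuous on $W^{1,q}$. By \eqref{eq:gaffney}, it attains its maximum on the set of co-closed forms with $\norm{\curl\psi}_q\leq1$. The maximum is positive because $\mathcal{H}(\eta\w(\rd\eta)^{k-1})>0$, and we call it $1/\kappa$. Homogeneity and the Hodge decomposition give \eqref{eq:sub}.

Let $\psi$ be a maximizer, and put $B\coloneqq\curl\psi$ and $\beta\coloneqq\abs{B}^{q-2}B$. Then $B=\abs{\beta}^s\beta$ and $\norm{\beta}_r=\norm{B}_q=1$. The first variation of \eqref{eq:sub} at $\psi$ is
\begin{equation}\label{eq:weak}
    \int\<\beta,\curl\phi\>\dmu=\kappa\int\<B,\phi\>\dmu\qquad\text{for all }\phi\in W^{1,q},
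\end{equation}
so $\beta$ solves \eqref{eq:EL}.

It remains to show that $V\coloneqq\abs{\beta}^{s/2}\beta\in L^2$ lies in $H^1$. Let $R_t$ be a one-parameter group of rotations, and let $\delta\coloneqq R_t^*-\mathrm{id}$. The constants below do not depend on $t$. For fixed $c>0$ and vectors $x,y$, the two quantities
\[
    \big\<\abs{x}^cx-\abs{y}^cy,\,x-y\big\>\qquad\text{and}\qquad\big|\abs{x}^cx-\abs{y}^cy\big|\,\abs{x-y}
\]
are comparable to $(\abs{x}+\abs{y})^c\abs{x-y}^2$. Taking $c=s$ and $c=s/2$, we obtain
\[
    \abs{\delta V}^2\leq C\<\delta\beta,\delta B\>,\qquad
    \abs{\delta B}\leq C\big(\abs{\beta}+\abs{R_t^*\beta}\big)^{s/2}\abs{\delta V}.
\]
As $\frac1q=\frac{s}{2r}+\frac12$, the second bound and H\"older's inequality give $\norm{\delta B}_q\leq C\norm{\delta V}_2$. The rotated forms also satisfy \eqref{eq:weak}. Subtracting the two equations and taking $\phi=\delta\psi$, we get
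\[
    \norm{\delta V}_2^2\leq C\int\<\delta\beta,\delta B\>\dmu=C\kappa\int\<\delta B,\delta\psi\>\dmu\leq C\norm{\delta V}_2\norm{\delta\psi}_r.
\]
By the compactness of $W^{1,q}\subset L^r$ (Ehrling's lemma) and \eqref{eq:gaffney}, for every $\epsilon>0$ we have
\[
    \norm{\delta\psi}_r\leq\epsilon\norm{\delta B}_q+C_\epsilon\norm{\delta\psi}_q\leq C\epsilon\norm{\delta V}_2+C_\epsilon'\abs{t},
\]
where the last step uses $\psi\in W^{1,q}$. Choosing $\epsilon$ small gives $\norm{\delta V}_2\leq C\abs{t}$. So the Lie derivative of $V$ along every Killing field is in $L^2$. These fields span each tangent space, and hence $V\in H^1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:curl}}

\begin{proof}[Proof of Theorem~\ref{thm:curl}]
Let $0<s<\sigma$ and take $(\kappa,\beta)$ from Lemma~\ref{lem:exist}. Proposition~\ref{prop:key} and Lemma~\ref{lem:scalar} give $\kappa^2\geq(n+1)^2\theta_s$. By \eqref{eq:sub}, every smooth $\psi$ satisfies
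\[
    (n+1)\sqrt{\theta_s}\,\mathcal{H}(\psi)\leq\norm{\curl\psi}_{\frac{2+s}{1+s}}^2.
\]
Letting $s\to\sigma$ with $\psi$ fixed proves \eqref{eq:curl}.

Now let $s=\sigma$ and suppose that a smooth $\psi$ gives equality. The case $\curl\psi\equiv0$ is trivial, so we normalize $B\coloneqq\curl\psi$ by $\norm{B}_q=1$. As in \eqref{eq:weak}, the first variation shows that $\beta\coloneqq\abs{B}^{q-2}B$ solves \eqref{eq:EL} with $\kappa=n+1$. Put $v\coloneqq\abs{\beta}$. The form $v^\sigma\beta=B$ is smooth, so Proposition~\ref{prop:key} applies and gives $\int v^{2+2\sigma}\dmu\geq E(v)$. By Lemma~\ref{lem:scalar}, $v^{2\sigma}g=\Phi^*g$ for some $\Phi\in\Conf^+(\Sph^m)$.

Write $\psi=\Phi^*\psi_0$ and $\beta_0\coloneqq\curl\psi_0$. Since $\rd\psi$ has degree $n+1$,
\[
    v^{1+\sigma}=\abs{\rd\psi}=v^{(n+1)\sigma}\,\abs{\rd\psi_0}\circ\Phi,
\]
so $\abs{\beta_0}\equiv1$. Both sides of \eqref{eq:curl} are invariant under $\Conf^+(\Sph^m)$, so $\psi_0$ also gives equality. Its first variation reads $\curl\beta_0=(n+1)\beta_0$. Thus $\beta_0$ is co-closed and gives equality in \eqref{eq:gap} with $j=n$. Consequently $\nabla_X\beta_0=\frac{1}{n+1}X\ip\rd\beta_0=X\ip{*\beta_0}$.
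\end{proof}

\section{The Hopf map is the only optimizer up to symmetries}\label{sec4}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $F\coloneqq u^*\omega=\rd\alpha$ and $Q\coloneqq Q(u)>0$. By Subsection~\ref{sec:hopf}, inequality \eqref{eq:main} is the same as $\mathcal{E}_p(u)\geq Q^{\frac{m}{2n+2}}\mathcal{E}_p(\pi)$.

\smallskip
(i) \emph{The inequality.} At any point there is an oriented orthonormal coframe $e^0,\dots,e^{2n}$ in which
\[
    F=\sum_{j=1}^n\lambda_j\,e^{2j-1}\w e^{2j},\qquad\lambda_j\geq0.
\]
For $K\subset\{1,\dots,n\}$ put $\lambda_K\coloneqq\prod_{j\in K}\lambda_j$ and $\varepsilon_K\coloneqq\bigwedge_{j\in K}(e^{2j-1}\w e^{2j})$. Then $F^p=p!\sum_{\abs{K}=p}\lambda_K\varepsilon_K$. Thus $\abs{F^p}^2/N_p^2$ is the $p$-th elementary symmetric mean of the numbers $\lambda_j^2$. By Maclaurin's inequality, $(\abs{F^p}/N_p)^{1/p}$ is nonincreasing in $p$.

The $n$-form $\psi\coloneqq\alpha\w F^{k-1}$ satisfies $\rd\psi=F^k$ and
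\[
    (n+1)\mathcal{H}(\psi)=(n+1)\frac{\CS(u)}{\abs{\Sph^m}}=k\,n!\,Q=N_k^2\,Q.
\]
Since $p\leq k$, Theorem~\ref{thm:curl} gives
\begin{equation}\label{eq:chain}
    \frac{\mathcal{E}_p(u)}{\mathcal{E}_p(\pi)}
    =\int\Big(\frac{\abs{F^p}}{N_p}\Big)^{\frac{m}{2p}}\dmu
    \geq\int\Big(\frac{\abs{F^k}}{N_k}\Big)^{\frac{m}{n+1}}\dmu
    \geq Q^{\frac{m}{2n+2}}.
\end{equation}
This is \eqref{eq:main}.

If $u=h\circ\pi\circ\Phi$ as in the statement, then $F=\Phi^*\pi^*\omega$, so $Q=1$ and $\mathcal{E}_p(u)=\mathcal{E}_p(\pi)$. Such maps give equality, and by \eqref{eq:homotopy} they are minimizers in the homotopy class of $\pi$. Every other minimizer in this class must give equality too. It remains to show that equality forces $u$ to have this form.

\smallskip
(ii) \emph{In the case of equality, all $\lambda_j$ equal one constant.} Put $\lambda\coloneqq Q^{1/(n+1)}$. Equality in \eqref{eq:chain} implies equality in \eqref{eq:curl} for $\psi$. After composing $u$ with an element of $\Conf^+(\Sph^m)$, Theorem~\ref{thm:curl} shows that $\beta_0=*F^k$ has constant length and that $\nabla_X\beta_0=X\ip{*\beta_0}$. By \eqref{eq:chain}, the length is $\abs{F^k}=N_k\lambda^k$. Applying $*$ to the equation for $\beta_0$ gives
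\begin{equation}\label{eq:killing}
    k\,\nabla_XF\w F^{k-1}=-X\w{*F^k}.
\end{equation}

Consider a point where $F^n\neq0$, so that all $\lambda_j>0$. We claim that the $\lambda_j$ coincide there. There is nothing to prove for $n=1$, so let $n\geq3$. As $n-k=k-1$,
\[
    F^{k-1}=(k-1)!\sum_{\abs{K}=k-1}\lambda_K\,\varepsilon_K,\qquad
    *F^k=k!\sum_{\abs{K}=k-1}\lambda_{K^c}\,e^0\w\varepsilon_K.
\]
Take $X=e_{2j}$ in \eqref{eq:killing} and compare the coefficients of $e^0\w e^{2j}\w\varepsilon_K$, where $\abs{K}=k-1$ and $j\notin K$. On the left, only the component $c_j\coloneqq(\nabla_{e_{2j}}F)(e_0,e_{2j})$ contributes. We obtain
\begin{equation}\label{eq:coeff}
    c_j\lambda_K=\lambda_{K^c},\qquad\text{that is,}\qquad c_j\lambda_K^2=\lambda_1\cdots\lambda_n.
\end{equation}
Given indices $a\neq b$, choose $j\notin\{a,b\}$ and a set $L$ of $k-2=\frac{n-3}{2}$ indices different from $a,b,j$. Comparing \eqref{eq:coeff} for $K=L\cup\{a\}$ and $K=L\cup\{b\}$ gives $\lambda_a=\lambda_b$, as claimed.

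Since $\abs{F^k}=N_k\lambda^k$, the common value is $\lambda$. Hence the continuous function $\abs{F^n}$ takes only the values $0$ and $n!\lambda^n$. It is not identically zero because $Q>0$. So on all of $\Sph^m$,
\[
    \abs{F^n}=n!\,\lambda^n,\qquad\abs{F}^2=n\lambda^2.
\]

\smallskip
(iii) \emph{Identification of $u$.} Choose the potential $\alpha$ to be co-closed. By \eqref{eq:gap} with $j=1$,
\[
    \frac{n!}{2}\lambda^{n+1}=\int\<\alpha,*F^n\>\dmu
    \leq n!\,\lambda^n\norm{\alpha}_1
    \leq n!\,\lambda^n\norm{\alpha}_2
    \leq n!\,\lambda^n\frac{\norm{F}_2}{2\sqrt n}=\frac{n!}{2}\lambda^{n+1}.
\]
Equality holds throughout, so $\alpha$ is a Killing $1$-form of constant length $\lambda/2$. This means that $\alpha_x=\frac{\lambda}{2}\<Jx,\cdot\>$ for a matrix $J$ that is both skew-symmetric and orthogonal. Such a matrix is orthogonally conjugate to multiplication by $i$. Hence $\alpha=\lambda\mathcal{R}^*\eta$ for some $\mathcal{R}\in\mathrm{O}(2n+2)$, and $\det\mathcal{R}=1$ because $\CS(u)>0$.

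Replacing $u$ by $u\circ\mathcal{R}^{-1}$, we have $u^*\omega=\lambda\pi^*\omega$. The kernel of $\rd u$ is nontrivial for dimensional reasons, and it is contained in the line $\ker(\pi^*\omega)=\ker(\rd\pi)$. So $u$ is constant on the Hopf circles, and $u=h\circ\pi$ for a smooth map $h$ with $h^*\omega=\lambda\omega$. This $h$ is an orientation-preserving local diffeomorphism of the compact, simply connected manifold $\CP^n$, hence a diffeomorphism. Integrating $h^*\omega^n=\lambda^n\omega^n$ gives $\lambda=1$, so $h^*\omega=\omega$. Undoing the two changes of variable shows that the original map is $h\circ\pi\circ\Phi$ with $\Phi\in\Conf^+(\Sph^m)$.
\end{proof}

\end{document}
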